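\documentclass[12pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Four random Latin squares form a coboundary expander}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y_{n,k}$ be the $2$-dimensional complex formed by $k$ independent uniform random Latin squares of order $n$. Lubotzky and Meshulam proved that $Y_{n,k}$ is a coboundary expander if $k$ is a very large constant, and left open how small $k$ can be. We show that the answer is $4$. For $k\ge4$, the expansion constant of $Y_{n,k}$ is bounded away from $0$ with high probability, while for $k\le3$ it tends to $0$ in probability. We also show that $Y_{n,3}$ has a nontrivial cocycle of bounded size with limiting probability $1-1/e$.
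\end{abstract}

\section{Introduction}

\emph{Latin squares} are the $2$-dimensional counterparts of perfect matchings in a complete bipartite graph. Let $V_1,V_2,V_3$ be disjoint sets of size $n$, whose elements are called rows, columns and symbols. Let $K$ be the complete tripartite graph with these classes. A \emph{triple} consists of one vertex from each class. A Latin square is a set of triples that covers every edge of $K$ exactly once.

Let $L_1,L_2,\dots$ be independent uniform random Latin squares. The complex $Y_{n,k}$ has $1$-skeleton $K$, and its set of triangular faces is $L_1\cup\dots\cup L_k$. In particular, every edge lies in at most $k$ faces.

We identify a cochain $f\in C^1(Y_{n,k},\F_2)$ with its support, which is a set of edges of $K$. The coboundaries are then the cuts of $K$. A triple is \emph{odd} for $f$ if it contains an odd number of edges of $f$, and \emph{even} otherwise. Let $df$ be the set of odd faces of $Y_{n,k}$, and let $\|f\|$ be the minimum of $|f\triangle g|$ over all cuts $g$. The \emph{coboundary expansion} of $Y_{n,k}$ is
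\[h(Y_{n,k})=\min_{\|f\|>0}\frac{|df|}{\|f\|}.\]
It is positive exactly when $H^1(Y_{n,k},\F_2)=0$.

Lubotzky and Meshulam \cite{LM} proved that there are constants $k$ and $\varepsilon>0$ such that $h(Y_{n,k})\ge\varepsilon$ with high probability, that is, with probability tending to $1$ as $n\to\infty$. These were the first $2$-dimensional coboundary expanders with bounded edge degrees. Their proof needs a very large $k$. They observed that $k=3$ is not enough, which leaves the following problem.

\begin{problem}[Lubotzky and Meshulam \cite{LM}]\label{prob}
What is the smallest $k$ for which $Y_{n,k}$ is a coboundary expander with high probability? Is $k=4$ enough?
\end{problem}

See Section~\ref{sechistory} for related work. Our main result settles this problem.

\begin{theorem}\label{thmmain}\leavevmode
\begin{enumerate}[(a)]
\item There is an $\varepsilon>0$ such that for every $k\ge4$, we have
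\[\lim_{n\to\infty}\Prob(h(Y_{n,k})\ge\varepsilon)=1.\]
\item For every $k\le3$ and every $\varepsilon>0$, we have
\[\lim_{n\to\infty}\Prob(h(Y_{n,k})\ge\varepsilon)=0.\]
\end{enumerate}
\end{theorem}

Our starting point is an idea of M\'esz\'aros \cite{M1}. A small graph can only be a cocycle if certain faces are present, and each of them costs a factor of about $1/n$. Thus, a graph with $v$ vertices that forces $p$ faces should occur about $n^{v-p}$ times. In a determinantal hypertree, a $5$-cycle has $v=p=5$. M\'esz\'aros used this balance and a moment calculation to produce $2$-torsion and to rule out cosystolic expansion.

We carry out the same count for Latin squares. With three squares, we always have $v\le p$ for a connected cocycle, and equality holds only for a path with two edges. This leads to the next theorem.

\begin{theorem}\label{thmpoisson}
Fix $M\ge2$. The probability that $Y_{n,3}$ has a cocycle with at most $M$ edges that is not a coboundary tends to $1-1/e$.
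\end{theorem}

The count also drives the proof of Theorem~\ref{thmmain}. It shows that $Y_{n,3}$ has very few cocycles of bounded size. Consequently, a cochain that is almost a cocycle of $Y_{n,3}$ can be recovered from a small fraction of its edges. This leaves so few candidates that even a weak estimate for the fourth square eliminates all of them. The argument covers all cochains with $\|f\|\le\delta n^2$, where $\delta$ is a small constant. For larger cochains, three squares pay for the entropy of $f$ up to an error $o(n^2)$, and the fourth square gives a gain of order $n^2$.

\subsection{Background and discussion}\label{sechistory}

Coboundary expansion goes back to Linial and Meshulam \cite{LinM} and to Gromov \cite{Gromov}, see also \cite{DK}. Lubotzky, Luria and Rosenthal \cite{LLR} extended the theorem of \cite{LM} to all dimensions using Steiner systems, and M\'esz\'aros \cite{M2} proved an analogue for unions of determinantal hypertrees. In both results, the number of independent copies is a sufficiently large constant. Small cocycles of a single hypertree are studied further in \cite{M4}.

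We follow \cite{LM} in treating small and large cochains separately. There, small cochains are handled by the expansion of the vertex links. For $k=4$, links alone do not seem to be enough. Indeed, a cocycle with $m$ edges meets $2m$ faces, counted with multiplicity. Each of these faces is an edge inside the $f$-neighbourhood of some vertex, and these neighbourhoods have total size $2m$. So on average a neighbourhood spans one edge per vertex in its link, and a large subtree of a link has almost this density. We use links only at vertices of high degree. Separating such vertices is a standard device, see \cite{KKL}.

For the other vertices we need to know that a random Latin square is unlikely to contain a given set of triples. We prove this with switchings in the style of Jacobson and Matthews \cite{JM} and of Cavenagh, Greenhill and Wanless \cite{CGW}. Allsop and Wanless \cite{AW} used such switchings to exclude subsquares. As far as we know, a sharper form of our Lemma~\ref{lemspread}, without the logarithm, is due to Allsop and Morris \cite{AM}. We claim no novelty for that lemma, and we prove the version that we need.

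For large cochains, we use the entropy method of Radhakrishnan \cite{Rad}, as adapted to Latin squares by Linial and Luria \cite{LL}. We also use a tripartite version of a cocycle count that M\'esz\'aros \cite{M3} obtained with graph limits. Our proof of it is by sampling.

We make no attempt to optimize $\varepsilon$. We expect that $H_1(Y_{n,4},\mathbb{Z})=0$ with high probability, but Theorem~\ref{thmmain} only shows that this group is finite and has odd order.

\section{Preliminaries}

Throughout the paper, $n$ is large enough and $L$ is a uniform random Latin square, unless stated otherwise. The law of $L$ is invariant under relabelling the vertices of a class, and under permuting the three classes. A \emph{cell} is an edge between a row and a column. We write $L(x,c)$ for the symbol in the cell $xc$. We will use that a set of size $N$ has at most $(eN/y)^y$ subsets of size at most $y$, for $0<y\le N$.

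A cochain $f$ is \emph{minimal} if $|f|=\|f\|$. Since cuts have no odd triples, it is enough to consider minimal cochains in the definition of $h$. Every subset of a minimal cochain is minimal. A minimal cochain has all degrees at most $n$, since otherwise we could shrink it by adding the cut of a single vertex.

Let $b_i(f)$ be the number of triples of $L_i$ that are odd for $f$, and put
\[b(f)=b_1(f)+b_2(f)+b_3(f)+b_4(f).\]
In $Y_{n,4}$, we have $|df|\ge b(f)/4$.

The next lemma is a standard cone argument, compare \cite{DK}.

\begin{lemma}\label{lemcone}
At least $n\|f\|/7$ of the $n^3$ triples are odd for $f$.
\end{lemma}
\begin{proof}
View $f$ as an $\F_2$-valued function, and let $\phi(\tau)$ be the sum of $f$ over the edges of a triple $\tau$. Let $xyz$ be a uniform random triple with $x\in V_1$, $y\in V_2$, $z\in V_3$. Set $\psi(v)=f(xv)$ for $v\in V_2\cup V_3$ and $\psi(u)=f(xy)+f(uy)$ for $u\in V_1$. Let $g(uv)=f(uv)+\psi(u)+\psi(v)$. For $u\in V_1$, $v\in V_2$, $w\in V_3$, we have
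\begin{align*}
g(vw)&=\phi(xvw),\\
g(uw)&=\phi(xyw)+\phi(uyw),\\
g(uv)&=\phi(xyz)+\phi(uyz)+\phi(uvz)+\phi(xvz).
\end{align*}
If $u,v,w$ are uniform too, each of these seven triples is uniform. So if there are $N$ odd triples, then $\|f\|\le\E|g|\le7n^2\cdot N/n^3$.
\end{proof}

\begin{lemma}\label{lementropy}
Let $w$ be a function from the triples to $[0,1]$. For a cell $a$, let $W_a=\sum_{\tau\supset a}w(\tau)$, and assume that $W_a>0$ for every cell. Then
\[\E\prod_{\tau\in L}w(\tau)\le\prod_{a\text{ cell}}\frac{W_a}{n}\exp\left(\frac{\pi}{\sqrt{W_a}}\right).\]
\end{lemma}
\begin{proof}
Let $Z$ be the sum of $\prod_{\tau\in\Lambda}w(\tau)$ over all Latin squares $\Lambda$. We may assume that $Z>0$. Choose $\Lambda$ with probability proportional to its term, and let $\tau_a$ be its triple on the cell $a$. Writing $H$ for entropy, we have
\[\log Z=H(\Lambda)+\sum_a\E\log w(\tau_a).\]

Give the cells independent uniform labels from $[0,1]$, and reveal $\Lambda$ in decreasing order of the labels. Let $A_a$ be the set of triples on $a$ whose symbol does not appear in an earlier cell of the same row or column. Then $\tau_a\in A_a$. Let $w(A_a)$ be the total weight of $A_a$. The chain rule and Gibbs' inequality give $\log Z\le\sum_a\E\log w(A_a)$.

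Condition on $\Lambda$ and on the label $x$ of $a$. A triple on $a$ other than $\tau_a$ lies in $A_a$ exactly when two specific cells have labels below $x$, which has probability $x^2$. By Jensen's inequality,
\[\E\log w(A_a)\le\int_0^1\log(1+W_ax^2)\,dx\le\log W_a-2+\frac{\pi}{\sqrt{W_a}},\]
where we used $\int_0^1\log x^2\,dx=-2$ and $\int_0^\infty\log(1+y^{-2})\,dy=\pi$. To finish, divide by the number of Latin squares. It is at least $(n!)^{2n}/n^{n^2}\ge(n/e^2)^{n^2}$, see \cite[Theorem 17.2]{vLW}.
\end{proof}

We also need that large sets expand in all the links at once.

\begin{lemma}\label{lemlink}
With high probability, the following holds for every vertex $v$ and every set $S$ of neighbours of $v$ in $K$ with $\sqrt n\le|S|\le n$. There are at least $|S|/100$ pairs $(i,\tau)$ such that $i\le4$, $\tau\in L_i$, and $\tau$ contains $v$ and exactly one vertex of $S$.
\end{lemma}
\begin{proof}
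Fix $v$. The triples of $L_i$ containing $v$ define a bijection $\mu_i$ between the other two classes, and $\mu_1,\dots,\mu_4$ are independent and uniform. Let $A$ and $B$ be the parts of $S$ in these classes, where $j=|A|\le|B|$, and let $s=|S|$. We have to bound $\sum_i|\mu_i(A)\triangle B|$ from below.

If the sum is less than $s/100$, then so is each term. In particular, $|B|-j\le s/100$ and $s/3\le j\le s/2$. Let $N\le(100en/s)^{s/100}$ be the number of subsets of $[n]$ of size at most $s/100$. Given $s$ and $j$, there are at most $\binom nj^2N$ choices for $(A,B)$. Each term is less than $s/100$ with probability at most $N/\binom nj$. Since $\binom nj\ge(2n/s)^{s/3}$, the probability of a failure with these parameters is at most
\[\frac{N^5}{\binom nj^2}\le\left((100e)^{1/20}\,2^{-2/3}\right)^s\le0.84^{\sqrt n}.\]
There are only polynomially many choices for $v$, $s$, $j$ and the class of $A$.
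\end{proof}

\section{Containing a given set of triples}

In this section we prove the following estimate.

\begin{lemma}\label{lemspread}
There is a constant $C$ with the following property. If a set $P$ of triples meets at most $n/8$ rows and at most $n/8$ columns, then
\[\Prob(P\subset L)\le\left(\frac{C\log n}{n}\right)^{|P|}.\]
If $|P|\ge n^{3/2}$, then also $\Prob(P\subset L)\le(C/n)^{|P|}$.
\end{lemma}

We use two operations on a Latin square $L$. Given distinct columns $c$ and $c'$, define a permutation $\sigma$ of the rows by
\[L(\sigma(x),c)=L(x,c').\]
It has no fixed points. As $c'$ varies, the maps $c'\mapsto\sigma(x)$ and $c'\mapsto\sigma^{-1}(x)$ are injective for every row $x$.

A \emph{cycle switch} exchanges the entries in the columns $c$ and $c'$ in every row of one cycle of $\sigma$. The result is a Latin square, and repeating the operation gives back $L$.

For an \emph{arc switch}, let $u,x_1,\dots,x_j,v$ be distinct consecutive rows on a cycle of $\sigma$, where $j\ge1$. Put
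\[s=L(u,c')=L(x_1,c),\qquad t=L(x_j,c')=L(v,c).\]
First, exchange the entries in the columns $c$ and $c'$ in the rows $x_1,\dots,x_j$. Column $c$ loses $s$ and gains $t$, and column $c'$ does the opposite. We repair this in the rows $u$ and $v$. These rows are two perfect matchings between columns and symbols, so their union is a $2$-regular bipartite graph $G$. Replace its edges $c's$ and $ct$ by $cs$ and $c't$. The new edges were not in $G$, so we get another $2$-regular bipartite graph. On the cycles that were not affected, keep each edge in its row. On the other cycles, assign the edges alternately to $u$ and $v$, by any fixed rule. This gives a Latin square $L'$.

The switch can be undone if we know $L',c,c',u,v,s,t$. Indeed, these data determine $G$. The affected cycles of $G$ are split between $u$ and $v$ by the conditions $L(u,c')=s$ and $L(v,c)=t$. The rows $x_1,\dots,x_j$ are found from
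\[L'(x_1,c')=s,\qquad L'(x_{i+1},c')=L'(x_i,c),\qquad L'(x_j,c)=t.\]
Given $\{u,v\}$, there are two choices for each of $s$, $t$ and the order of $u,v$. Therefore,
\begin{equation}\label{eqeight}
\text{given $L',c,c'$ and $\{u,v\}$, at most $8$ arc switches produce $L'$.}
\end{equation}

We start with the case of a column that contains only two prescribed entries.

\begin{lemma}\label{lemtwo}
Let $Q$ be a set of triples meeting at most $n/6$ rows and at most $n/6$ columns. Assume that exactly two triples of $Q$ contain the column $c$, and that they lie in distinct rows. If $(x,c,s)$ is one of them, then
\[\Prob(Q\subset L)\le\frac{40\log n}{n}\,\Prob(Q\setminus\{(x,c,s)\}\subset L).\]
\end{lemma}
\begin{proof}
Let $r$ be the row of the other triple, and let $Q^-=Q\setminus\{(x,c,s)\}$. Call a row or column \emph{free} if $Q$ does not meet it. Consider a Latin square $L\supset Q$. A free column $c'$ is \emph{admissible} if $\sigma(x)$ and $\sigma^{-1}(x)$ are both free. There are at least $n/2$ admissible columns. For each of them, $L$ sends one unit of mass to Latin squares containing $Q^-$, as follows.

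If $r$ is not on the cycle of $x$, the mass goes to the square obtained by switching that cycle. Otherwise, let $u=\sigma^{-1}(x)$, and let $v_1,\dots,v_\ell$ be the free rows met when we follow $\sigma$ from $x$ to $r$. Then $\ell\ge1$, and $u$ is not among these rows. For each $i$, we send mass $1/\ell$ to the result of the arc switch from $u$ to $v=v_i$. Since $u$, $v$ and $c'$ are free, and $r$ is not on the arc, all these squares contain $Q^-$.

Now we bound the mass received by a square $L'$. We always have $L'(x,c')=s$, so $L'$ determines $c'$. Hence cycle switches contribute at most $1$.

Consider an arc switch producing $L'$, and let $\sigma'$ be the permutation defined by $L',c,c'$. The row $z_0$ with $L'(z_0,c)=s$ is determined by $L'$, and it belongs to $\{u,v\}$. Let $z_1$ and $z_2$ be the rows in which column $c'$ of $L'$ contains $t$ and $L(v,c')$, respectively. Then $\{z_1,z_2\}=\{u,v\}$.

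If we follow $(\sigma')^{-1}$ from $x=x_1$, we meet $x_2,\dots,x_j$ and then $z_1$. So $z_1$ is the $i$th free row on this walk. The rows after $v$ on the cycle of $\sigma$, up to and including $r$, are unchanged. Thus, if we follow $(\sigma')^{-1}$ from $r$, then $z_2$ is the $(\ell-i+1)$th free row that we meet.

One of $z_1,z_2$ differs from $z_0$. It follows that $\{u,v\}=\{z_0,z\}$, where $z$ is the $p$th free row on one of these two walks for some $p\le\ell$. The mass of the switch is at most $1/p$. By \eqref{eqeight}, the total mass received by $L'$ is at most
\[1+16\sum_{p=1}^n\frac1p\le20\log n.\]
Comparing the mass sent with the mass received proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemspread}]
Let $(r,c,s)\in P$ and $P^-=P\setminus\{(r,c,s)\}$. Let $\mathcal A$ and $\mathcal B$ be the sets of Latin squares containing $P$ and $P^-$, respectively. For the first statement, it is enough by induction to show that $|\mathcal A|=O(|\mathcal B|\log n/n)$.

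For $L\in\mathcal A$, there are at least $n/2$ columns $c'$ such that $P$ meets none of $c'$, $u=\sigma^{-1}(r)$ and $v=\sigma(r)$. If $u=v$, switch the cycle $\{r,u\}$. Otherwise, perform the arc switch on $u,r,v$. The result $L'$ lies in $\mathcal B$. It determines $c'$ and $t=L(r,c')$, because $L'(r,c')=s$ and $L'(r,c)=t$. Define the rows $z_0,z_1\in\{u,v\}$ by $L'(z_0,c)=s$ and $L'(z_1,c')=t$.

If $z_0\ne z_1$, then $L'$ determines $\{u,v\}$, so it arises at most $8$ times by \eqref{eqeight}. If $z_0=z_1=x$, then $L'$ arises at most $8n+1$ times, and it contains
\[Q=P^-\cup\{(r,c,t),(r,c',s),(x,c,s),(x,c',t)\}.\]
Exactly two triples of $Q$ contain $c'$, so Lemma~\ref{lemtwo} applies to $Q$ and $(x,c',t)$. For different choices of $(c',t,x)$, the sets of squares containing $Q\setminus\{(x,c',t)\}$ are disjoint subsets of $\mathcal B$. Therefore, at most $40|\mathcal B|\log n/n$ squares $L'$ are of this second kind. We obtain
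\[\frac n2|\mathcal A|\le8|\mathcal B|+(8n+1)\frac{40\log n}{n}|\mathcal B|,\]
which proves the first statement.

For the second statement, we may assume that $P$ has at most one triple on each cell. Let $w(\tau)=0$ if $\tau\notin P$ shares its cell with a triple of $P$, and let $w(\tau)=1$ otherwise. Lemma~\ref{lementropy} gives
\[\Prob(P\subset L)\le(e^\pi/n)^{|P|}\,e^{\pi n^{3/2}}\le(e^{2\pi}/n)^{|P|}.\qedhere\]
\end{proof}

\section{Cochains of bounded size}\label{secbounded}

In this section, we work in $Y_{n,3}$. Let $\Gamma$ be the graph whose vertices are the edges of $K$, where two of them are adjacent if they lie in a common face of $Y_{n,3}$. Its maximum degree is at most $6$. A nonempty cochain is \emph{linked} if it induces a connected subgraph of $\Gamma$. The \emph{pieces} of a cochain $f$ are its maximal linked subsets. A face meets at most one piece in an edge, so $df$ is the disjoint union of the sets $dg$ over the pieces $g$ of $f$.

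\begin{lemma}\label{lemexplore}
Let $\Sigma$ be a set of edges. There are at most $2^{6m}$ cochains $f\supset\Sigma$ such that $|f|\le m$ and every piece of $f$ meets $\Sigma$.
\end{lemma}
\begin{proof}
Explore $\Gamma$ from $\Sigma$ in a fixed order. For each edge known to be in $f$, ask which of its neighbours are in $f$. This determines $f$ after at most $6m$ yes-or-no questions.
\end{proof}

The next lemma is the analogue of the count in \cite{M1}.

\begin{lemma}\label{lembounded}
Fix $M$. With high probability, the linked cochains $g$ with $|g|\le M$ have the following properties.
\begin{enumerate}[(a)]
\item At most $\log^4n$ of them satisfy $dg=\emptyset$, and each of these has exactly two edges.
\item At most $n^{5/3}$ of them satisfy $|dg|=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=|g|$. Since $g$ is linked, it is a connected graph, so it has at most $s+1$ vertices. For $i\le3$, let $P_i$ be the set of triples of $L_i$ that contain an edge of $g$. Let $v$ be the number of vertices covered by these triples, and let $p=|P_1|+|P_2|+|P_3|$. There are $O(1)$ isomorphism types of $(g,P_1,P_2,P_3)$. By Lemma~\ref{lemspread} and independence, the expected number of occurrences of a given type is
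\[O(n^{v-p}\log^pn).\]

Assume that $dg=\emptyset$. Then every triple of $P_i$ contains exactly two edges of $g$. Hence $s$ is even, $p=3s/2$ and $v\le s+1$. Thus, $v-p\le1-s/2$. The expected number of such $g$ is therefore $O(\log^3n)$ for $s=2$, and $o(1)$ for $s\ge4$.

Assume that $dg=\{\tau\}$. If $\tau$ contains one edge of $g$, then $v\le s+2$ and $p\ge3s/2$. If it contains three, then $g$ has a cycle, so $v\le s$, while $p\ge3(s-1)/2$. In both cases, $v-p\le3/2$.

Both statements now follow from Markov's inequality.
\end{proof}

\section{Small cochains}

Throughout this section, $f$ has $m\ge1$ edges, and we put
\[\rho=\frac m{n^2},\qquad\Delta=\rho^{1/4}n\ge\sqrt n,\qquad\kappa=\frac1{2\cdot10^5},\qquad\varepsilon_0=\frac\kappa{100}.\]
We assume that $\rho\le\delta$, where $\delta>0$ is a small enough absolute constant. A vertex is \emph{heavy} if its degree in $f$ is larger than $\Delta$. An edge of $f$ is \emph{light} if neither of its endpoints is heavy.

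\begin{lemma}\label{lemlight}
On the event of Lemma~\ref{lemlink}, every minimal $f$ with $b(f)\le\varepsilon_0m$ has at least $m/1000$ light edges.
\end{lemma}
\begin{proof}
Let $\ell$ be the number of light edges and $\beta$ the number of heavy vertices. Then $\beta\le2m/\Delta$, so $\beta^2\le4\sqrt\rho\,m$.

We count the choices of $(v,i,\tau)$ such that $v$ is heavy, $i\le4$, $v\in\tau\in L_i$, and exactly one of the two edges of $\tau$ at $v$ is in $f$. The degree of a heavy vertex lies between $\sqrt n$ and $n$. So by Lemma~\ref{lemlink}, there are at least $(m-\ell)/100$ choices.

In at most $4\beta^2$ of them, $\tau$ contains a second heavy vertex. In the others, $\tau$ determines $v$, and either $\tau$ is odd or the edge of $\tau$ opposite to $v$ is a light edge of $f$. Therefore,
\[\frac{m-\ell}{100}\le16\sqrt\delta\,m+b(f)+4\ell.\]
Both $16\sqrt\delta$ and $\varepsilon_0$ are at most $1/400$, so $\ell\ge m/1000$.
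\end{proof}

Let $\mathcal F_m$ be the set of cochains with $m$ edges that have at least $m/1000$ light edges and satisfy $b_1(f)+b_2(f)+b_3(f)\le\varepsilon_0m$. This set depends only on $L_1,L_2,L_3$.

\begin{lemma}\label{lemcandidates}
On the event of Lemma~\ref{lembounded} with $M=\lceil1/\varepsilon_0\rceil$, we have
\[|\mathcal F_m|\le2^{8m}\rho^{-3\varepsilon_0m}\qquad\text{for all }1\le m\le\delta n^2.\]
\end{lemma}
\begin{proof}
Let $f\in\mathcal F_m$. At most $\varepsilon_0m$ pieces of $f$ have an odd face in $Y_{n,3}$, and at most $\varepsilon_0m$ pieces have more than $M$ edges. Select an edge from each of these pieces. The number of possibilities for the selected set is at most
\[\left(\frac{3en^2}{2\varepsilon_0m}\right)^{2\varepsilon_0m}\le2^m\rho^{-2\varepsilon_0m}.\]

All other pieces belong to the list of at most $\log^4n$ cocycles from Lemma~\ref{lembounded}(a). If $m\le n$, they can be chosen in at most $(1+\log^4n)^m\le\rho^{-\varepsilon_0m}$ ways. If $m>n$, they can be chosen in at most $2^{\log^4n}\le2^m$ ways.

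Let $\Sigma$ consist of the selected edges together with these pieces, and apply Lemma~\ref{lemexplore}.
\end{proof}

\begin{lemma}\label{lemfourth}
If a fixed cochain $f$ has at least $m/1000$ light edges, then
\[\Prob(b_4(f)\le\varepsilon_0m)\le4^m\rho^{\kappa m/16}.\]
\end{lemma}
\begin{proof}
By symmetry, we may assume that at least $m/3000$ light edges are cells. By averaging, there are $\lfloor n/8\rfloor$ rows and $\lfloor n/8\rfloor$ columns that span at least $1/65$ of these cells. Let $T$ be the set of light cells that they span, and put $t=|T|$. Then $\kappa m\le t\le m$.

If $b_4(f)\le\varepsilon_0m$, then at least $t'=\lceil t/2\rceil$ cells of $T$ lie in even triples of $L_4$. An even triple on a light edge contains a second edge of $f$ at one of its endpoints. So each cell of $T$ lies in at most $2\Delta$ even triples. Hence $L_4$ contains one of at most $2^t(2\Delta)^{t'}$ fixed sets $P$ of $t'$ triples, to each of which Lemma~\ref{lemspread} applies.

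If $t'\ge n^{3/2}$, we use the second bound of that lemma and the inequality $C\le\delta^{-1/8}\le\rho^{-1/8}$. Otherwise, $m\le2n^{3/2}/\kappa$, so $C\log n\le\rho^{-1/8}$, and we use the first bound. In both cases, $\Prob(P\subset L_4)\le(\rho^{-1/8}/n)^{t'}$. The probability in question is thus at most
\[2^t\left(2\rho^{1/8}\right)^{t'}\le4^m\rho^{\kappa m/16}.\qedhere\]
\end{proof}

\begin{lemma}\label{lemsmall}
With high probability, $b(f)>\varepsilon_0|f|$ for every minimal $f$ with $1\le|f|\le\delta n^2$.
\end{lemma}
\begin{proof}
On the event of Lemma~\ref{lemlink}, a counterexample with $m$ edges lies in $\mathcal F_m$ by Lemma~\ref{lemlight}, and it satisfies $b_4(f)\le\varepsilon_0m$. Condition on $L_1,L_2,L_3$, and assume the event of Lemma~\ref{lembounded}. By Lemmas~\ref{lemcandidates} and~\ref{lemfourth}, the conditional probability that such an element of some $\mathcal F_m$ exists is at most
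\[\sum_{1\le m\le\delta n^2}\left(2^{10}\left(\frac m{n^2}\right)^{\kappa/40}\right)^m.\]
Here we used that $\kappa/16-3\varepsilon_0\ge\kappa/40$. For small enough $\delta$, the $m$th term is at most $2^{-m}$. For fixed $m$, it tends to $0$. So the sum tends to $0$.
\end{proof}

\section{Large cochains}

For an edge $a$ of $K$, let $q_f(a)$ be the proportion of even triples among the $n$ triples that contain $a$.

\begin{lemma}\label{lemsample}
For fixed $0<\gamma<1$, we have
\[\sum_f\prod_{a\in E(K)}(q_f(a)+\gamma)\le\exp(6\gamma n^2+o(n^2)),\]
where the sum is over all cochains.
\end{lemma}
\begin{proof}
Let $r=\lceil\sqrt n\rceil$. A \emph{sample} consists of a list of $r$ vertices from each class, with repetitions allowed. Given a sample and an edge $a$, consider the list of the class that $a$ does not meet. Let $\hat q_f(a)$ be the proportion of its entries that form an even triple with $a$.

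For a uniform random sample, $\E|\hat q_f(a)-q_f(a)|\le r^{-1/2}$. So for every $f$, some sample satisfies $\sum_a|\hat q_f(a)-q_f(a)|\le3n^2r^{-1/2}$. For this sample,
\[\prod_a(q_f(a)+\gamma)\le\exp\left(\frac{3n^2}{\gamma\sqrt r}\right)\prod_a(\hat q_f(a)+\gamma).\]
There are $n^{3r}=e^{o(n^2)}$ samples. It is therefore enough to prove the lemma with $\hat q_f$ in place of $q_f$, for a fixed sample.

At most $6rn$ edges contain a sampled vertex. Fix $f$ on these edges in one of at most $2^{6rn}$ ways, and bound each of their factors by $2$. For any other edge $a$, the number $\hat q_f(a)$ now depends only on whether $a\in f$, and its two possible values add up to $1$. Summing over these edges independently gives at most $(1+2\gamma)^{3n^2}$.
\end{proof}

\begin{lemma}\label{lemlarge}
For every $0<\delta<1$, there is an $\varepsilon_1>0$ such that with high probability, $b(f)>\varepsilon_1n^2$ for every $f$ with $\|f\|\ge\delta n^2$.
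\end{lemma}
\begin{proof}
Let $\gamma=\delta/200$. Apply Lemma~\ref{lementropy} with weight $1$ on even triples and weight $\gamma$ on odd triples. Then $W_a\ge\gamma n$ for every cell. By symmetry, any of the three classes $E_1,E_2,E_3$ of edges of $K$ can play the role of the cells. Uniformly in $f$, we obtain
\begin{equation}\label{eqlaplace}
\E\gamma^{b_i(f)}\le e^{o(n^2)}\prod_{a\in E_j}\bigl(1-(1-\gamma)(1-q_f(a))\bigr)
\end{equation}
for all $i$ and $j$. Each factor is at most $q_f(a)+\gamma$. Using \eqref{eqlaplace} with $j=i$ for $i=1,2,3$, and then Lemma~\ref{lemsample}, we get
\[\sum_f\E\gamma^{b_1(f)+b_2(f)+b_3(f)}\le\exp(6\gamma n^2+o(n^2)).\]

If $\|f\|\ge\delta n^2$, then $\sum_{a\in E_1}(1-q_f(a))\ge\delta n^2/7$ by Lemma~\ref{lemcone}. So \eqref{eqlaplace} gives $\E\gamma^{b_4(f)}\le\exp(-\delta n^2/14+o(n^2))$. Since $L_4$ is independent of the other squares,
\[\sum_{\|f\|\ge\delta n^2}\E\gamma^{b(f)}\le e^{-\delta n^2/30}.\]
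Choose $\varepsilon_1$ such that $\varepsilon_1\log(1/\gamma)=\delta/60$. By Markov's inequality, the statement fails with probability at most $e^{-\delta n^2/60}$.
\end{proof}

\section{Finishing the proof of Theorem~\ref{thmmain}}

Adding faces cannot decrease $h$. So it is enough to prove (a) for $k=4$, and (b) for $k=3$.

Let $\delta$ be as in Lemma~\ref{lemsmall}, and apply Lemma~\ref{lemlarge} with this $\delta$. Recall that $|df|\ge b(f)/4$ in $Y_{n,4}$, and that $\|f\|\le3n^2$. With high probability,
\[h(Y_{n,4})\ge\min\left(\frac{\varepsilon_0}4,\frac{\varepsilon_1}{12}\right).\]
This proves (a).

For (b), fix $\varepsilon>0$, and assume the event of Lemma~\ref{lembounded} with $M=\lceil1/\varepsilon\rceil$. Suppose that $h(Y_{n,3})\ge\varepsilon$. Let $w=\lfloor n^{7/4}\rfloor$. We get a contradiction by counting in two ways the sets of the form $df$ that have at most $w+3n$ elements.

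Since $H^1(Y_{n,3},\F_2)=0$, the sets $df$ form a vector space of dimension $D=3n^2-3n+1$. Choose a set $I$ of $D$ faces such that this space projects isomorphically to $\F_2^I$. There are at most $3n^2$ faces, so fewer than $3n$ lie outside $I$. Thus, every $w$-element subset of $I$ extends to a set $df$ of size at most $w+3n$. The number of these sets is at least
\[\binom Dw\ge\left(\frac Dw\right)^w\ge n^{w/4}.\]

On the other hand, each such set equals $df$ for a minimal $f$ with $|f|\le2w/\varepsilon$. Every piece $g$ of $f$ is minimal, so $|dg|\ge\varepsilon|g|>0$. The pieces with $|dg|=1$ have at most $M$ edges, so they belong to the list of Lemma~\ref{lembounded}(b). There are at most $(w+3n)/2\le0.6w$ other pieces. Choose the pieces of the first kind, and one edge from each piece of the second kind. By Lemma~\ref{lemexplore}, the number of possibilities for $f$ is at most
\[2^{n^{5/3}}\left(\frac{3en^2}{0.6w}\right)^{0.6w}2^{12w/\varepsilon}=e^{O(w)}\,n^{0.15w}.\]
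For large $n$, this is less than $n^{w/4}$, which is a contradiction.

\section{The proof of Theorem~\ref{thmpoisson}}

Let $X_n=|L_1\cap L_2\cap L_3|$. If $\tau$ lies in all three squares, then no other face of $Y_{n,3}$ shares an edge with $\tau$. So any two edges of $\tau$ form a cocycle. It is not a coboundary, because a nonempty cut has no odd triples and hence has more than $n$ edges.

Conversely, the pieces of a cocycle are cocycles. By Lemma~\ref{lembounded}(a), with high probability every piece of a cocycle with at most $M$ edges has exactly two edges. These two edges must lie in a common triple of each square, so they force $X_n>0$. It remains to show that $\Prob(X_n>0)\to1-1/e$.

Fix $j\ge1$. The $j$th factorial moment of $X_n$ is the sum of
\[\Prob(\tau_1,\dots,\tau_j\in L)^3\]
over all sequences of $j$ distinct triples. There are $(1+o(1))n^{3j}$ sequences of pairwise disjoint triples. By symmetry, they all have the same probability of lying in $L$. Every Latin square contains $(1+o(1))n^{2j}$ of them, so this probability is $(1+o(1))n^{-j}$. These sequences therefore contribute $1+o(1)$.

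The remaining sequences cover at most $3j-1$ vertices. By Lemma~\ref{lemspread}, they contribute $O(n^{-1}\log^{3j}n)$. Hence all factorial moments of $X_n$ tend to $1$, and $X_n$ converges in distribution to a Poisson variable with mean $1$. Theorem~\ref{thmpoisson} follows.

\end{document}
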